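\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,esint,mathrsfs,enumitem}
\usepackage[T1]{fontenc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HM}{\mathcal{H}}
\newcommand{\LM}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cnt}{\mathscr{C}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\res}{\mathbin{\llcorner}}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
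\newtheorem{ex}[thm]{Example}
\setlist[enumerate,1]{label=(\alph*),ref=(\alph*),leftmargin=*}

\title[Discrete curvatures, Wolff potentials, and rectifiability]{Averaged discrete curvatures, Wolff potentials, and rectifiability of class $W^{1+\alpha,p}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be an arbitrary Radon measure over $\R^n$ whose averaged discrete curvature, in the sense of Kolasi\'nski, is finite almost everywhere. We show that $\mu$ splits into a part on which a Wolff potential converges, so that the curvature is finite for a trivial reason, and a countably $m$ rectifiable part. Where the lower density is finite, the second part is rectifiable of class $\cnt^{1,\alpha}$, and we characterize its regularity exactly. In particular, we find all parameters with $0<\alpha<1$ for which the curvature characterizes rectifiability of class $W^{1+\alpha,p}$.
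\end{abstract}

\maketitle

\section{Introduction}

Let $1\le m<n$ be integers and let $\mu$ be a Radon measure over $\R^n$. A set is \emph{countably $(\mu,m)$ rectifiable} if countably many Lipschitz images of subsets of $\R^m$ cover $\mu$ almost all of it; see \cite[3.2.14]{Fed69}. It is so \emph{of class $\cnt^{1,\alpha}$} if $m$ dimensional submanifolds of that class can be used for the covering; cf.\ \cite{AS94}. For $0<\alpha<1$ we shall say \emph{of class $W^{1+\alpha,p}$} if one can use isometric copies of graphs of functions in $\cnt^1\cap W^{1+\alpha,p}(\R^m,\R^{n-m})$.

Rectifiability can be detected by integrating a quantity which measures how far $m+2$ points are from lying in an $m$-plane. For $m=1$ this is the theorem of David and L\'eger \cite{Leg99} on Menger curvature. In higher dimensions Lerman and Whitehouse \cite{LW09,LW11} characterized uniform rectifiability in this way, Meurer \cite{Meu18} treated Borel sets, and Goering \cite{Goe18} treated measures with positive and finite upper density. The parallel results for beta-numbers are due to Azzam and Tolsa \cite{AT15,Tol15} and to Edelen, Naber and Valtorta \cite{ENV16}.

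Kolasi\'nski \cite{Kol17} introduced a family of such integrals adapted to higher order rectifiability. Fix
\[
 l\in\{1,\dots,m+2\},\quad p\in[1,\infty),\quad \alpha\in(0,1],
 \qquad\text{and set}\qquad q=l-1,\quad \sigma=mq+\alpha p .
\]
For $T\in(\R^n)^{m+2}$ with convex hull $\triangle T$ let $\kappa(T)=\HM^{m+1}(\triangle T)/(\diam T)^{m+1}$, and define
\[
 \K_\mu(a,r)=\int_{\B(a,r)^{q}}\ \esssup_{b_{q+1},\dots,b_{m+1}\in\B(a,r)}
 \frac{\kappa(a,b_1,\dots,b_{m+1})^p}{\diam\{a,b_1,\dots,b_{m+1}\}^{\sigma}}\ud\mu^{q}(b_1,\dots,b_q).
\]
The essential supremum refers to $\mu^{m+1-q}$ and is omitted if $l=m+2$. The integral is omitted if $l=1$, and the quotients are zero if all the points coincide. This is the quantity $\K^{l,p,\alpha}_\mu(a,r)$ of \cite{Kol17}. The main theorem of that paper states that if
\begin{equation}\label{eq:old}
 0<\Theta^m_*(\mu,a)\le\Theta^{*m}(\mu,a)<\infty\quad\text{and}\quad\K_\mu(a,1)<\infty
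 \qquad\text{for $\mu$ almost all $a$},
\end{equation}
then $\mu\ll\HM^m$ and $\R^n$ is countably $(\mu,m)$ rectifiable of class $\cnt^{1,\alpha}$. For $l=m+2$, $p=2$, $\alpha<1$ and a somewhat larger integrand, Ghinassi and Goering \cite{GG20} weakened the density condition to $0<\Theta^{*m}(\mu,a)<\infty$. Other criteria for $\cnt^{1,\alpha}$ rectifiability were given by Ghinassi \cite{Ghi20} and by Del Nin and Idu \cite{DI19}.

The class $\cnt^{1,\alpha}$ does not see the exponent $p$. On the other hand, finiteness of the total curvature of a graph over an open set is equivalent to fractional Sobolev regularity, as shown by Blatt and Kolasi\'nski \cite{BK12} and, for $l=m+2$, $p>1$ and $(1+\alpha)p>m$, by D\k{a}browski \cite{Dab17}. For this reason it was suggested in \cite[\S1]{Kol17} that finiteness of $\K_\mu$ should characterize rectifiability of class $W^{1+\alpha,p}$. A related expectation is expressed in \cite[Remark 1.2]{GG20}.

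In this article we drop the density assumptions and settle that question. Consider the Wolff potential and its set of divergence,
\[
 \W_\mu(a,r)=\int_0^r\frac{\mu(\B(a,t))^{q}}{t^{\sigma}}\frac{\mathrm dt}{t},
 \qquad \Sigma_\mu=\{a\in\R^n:\W_\mu(a,1)=\infty\}.
\]
For $l=1$ we put $\Sigma_\mu=\R^n$. For $l\ge2$, estimating $\kappa$ by $1$ and the diameter from below by $\max_{i\le q}|b_i-a|$ gives
\begin{equation}\label{eq:trivial}
 \K_\mu(a,r)\le\sigma\W_\mu(a,r)+r^{-\sigma}\mu(\B(a,r))^q .
\end{equation}
So outside $\Sigma_\mu$ the curvature is finite whatever the geometry of $\mu$ is. Our first theorem says that this is the only obstruction to rectifiability.

\begin{thm}\label{thm:main}
Let $\mu$ be any Radon measure over $\R^n$ with $\K_\mu(a,1)<\infty$ for $\mu$ almost all $a$. Set $R=\{a\in\Sigma_\mu:\Theta^m_*(\mu,a)<\infty\}$.
\begin{enumerate}
\item\label{m:a} The set $\Sigma_\mu$ is countably $(\mu,m)$ rectifiable, whereas $\mu(X\setminus\Sigma_\mu)=0$ whenever $\HM^m(X)<\infty$.
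\item\label{m:b} For $\mu$ almost all $a\in\Sigma_\mu$ the density $\Theta^m(\mu,a)$ exists and belongs to $(0,\infty]$.
\item\label{m:c} We have $\mu\res R\ll\HM^m$, and $R$ is countably $(\mu,m)$ rectifiable of class $\cnt^{1,\alpha}$. If $l\ge2$ and $\alpha<1$, then $R$ is also countably $(\mu,m)$ rectifiable of class $W^{1+\alpha,p}$.
\end{enumerate}
\end{thm}

Thus the density bounds in \eqref{eq:old} can be replaced by $\W_\mu(a,1)=\infty$ and $\Theta^m_*(\mu,a)<\infty$. Both of these conditions are necessary for the conclusion. The first one holds as soon as $\mu$ has positive upper density in the dimension $m+\alpha p/q$, which exceeds $m$. If $\alpha p\ge(n-m)(l-1)$, it holds almost everywhere for \emph{every} Radon measure. The second one cannot be omitted even if one only asks for class $\cnt^1$; see \ref{ex:infinite}. The class $W^{1+\alpha,p}$ is strictly more restrictive than $\cnt^{1,\alpha}$; see \ref{ex:holder}. Since $\kappa$ is dominated by a multiple of each of the other integrands in \cite[\S8]{Kol17}, among them the one used in \cite{GG20}, the theorem applies to those as well.

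The dichotomy in \ref{thm:main}\ref{m:a} has a quantitative form. It resembles the comparisons with Wolff energies known for square functions and Riesz transforms of non-integer dimension \cite{CPT16,JNRT16}.

\begin{thm}\label{thm:energy}
If $l\ge2$ and $\mu$ is a finite Radon measure vanishing on all Lipschitz images of $\R^m$, then, with $C=C(n,m,l,p,\alpha)$,
\[
 \sigma^{-1}\int\K_\mu(a,\infty)\ud\mu(a)\le\int\W_\mu(a,\infty)\ud\mu(a)\le C\int\K_\mu(a,\infty)\ud\mu(a).
\]
\end{thm}

A converse to \ref{thm:main} must allow for passing to subsets, because $\K_\mu$ can be infinite on a set of positive measure even when $\mu$ lives on countably many planes; see \ref{ex:planes}. In the spirit of \cite{Goe18}, we say that $\mu$ has \emph{countably finite curvature} if $\mu$ almost all of $\R^n$ is covered by countably many Borel sets $X$ such that $\K_{\mu\res X}(a,1)<\infty$ for $\mu$ almost all $a\in X$.

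Let $u=p$ if $l=m+2$ and $u=\infty$ otherwise. For $g\in\cnt^1(\R^m,\R^{n-m})$ set
\begin{gather*}
 \Delta_g(x,y)=g(y)-g(x)-Dg(x)(y-x),\\
 \NN(g,x)=\sum_{k=0}^\infty2^{k(1+\alpha)p}\Bigl(\fint_{\B(x,2^{-k})}|\Delta_g(x,y)|^u\ud y\Bigr)^{p/u},
\end{gather*}
where the $L^u$ mean is a supremum if $u=\infty$. A \emph{patch} is an isometric copy of the graph of $g|K$, where $K\subseteq\R^m$ is compact, $g$ is of class $\cnt^{1,\alpha}$ and, in case $l\ge2$, $\NN(g,x)<\infty$ for $\LM^m$ almost all $x\in K$.

\begin{thm}\label{thm:char}
Let $\mu$ be a Radon measure over $\R^n$ with $\Theta^m_*(\mu,a)<\infty$ for $\mu$ almost all $a$. Then the following are equivalent:
\begin{enumerate}[label=(\roman*),ref=(\roman*)]
\item\label{c:1} $\mu$ has countably finite curvature;
\item\label{c:2} countably many patches cover $\mu$ almost all of $\Sigma_\mu$.
\end{enumerate}
If $\alpha<1$ and
\begin{equation}\label{eq:range}
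 l=m+2\qquad\text{or}\qquad 2\le l\le m+1\ \text{ and }\ (1+\alpha)p>m,
\end{equation}
then they are also equivalent to
\begin{enumerate}[label=(\roman*),ref=(\roman*),start=3]
\item\label{c:3} $\Sigma_\mu$ is countably $(\mu,m)$ rectifiable of class $W^{1+\alpha,p}$.
\end{enumerate}
If $\alpha<1$ and \eqref{eq:range} fails, there is such a measure for which \ref{c:1} and \ref{c:3} are not equivalent.
\end{thm}

For $\alpha=1$ and $l\ge2$ even a paraboloid fails \ref{c:1}; see \ref{ex:holder}. We do not characterize the measures of infinite density which have finite curvature, and we do not treat $\alpha=0$.

The proof starts in section \ref{sec:flat} with a bound for flatness in terms of curvature which is valid for all measures. The main step is in section \ref{sec:wolff}. A cube in which $\mu$ is nearly flat passes its mass to few subcubes. Hence a divergent Wolff energy together with finite curvature produces a cube of very large density in dimension $\sigma/q$, and this density then grows geometrically along most of the mass. It follows that $\Sigma_\mu$ is almost covered by sets which are flat at a polynomial rate. These sets are parametrized in section \ref{sec:param}. Section \ref{sec:lusin} contains a Lusin-type approximation theorem, and the theorems are assembled in section \ref{sec:proofs}. The examples, including those for the last assertion of \ref{thm:char}, are in section \ref{sec:sharp}.

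\section{Notation}

Our general reference is \cite{Fed69}. We write $\B(a,r)$ for closed balls, $\boldsymbol\alpha(m)$ for the volume of the unit ball in $\R^m$, and $\Theta^t_*$, $\Theta^{*t}$, $\Theta^t$ for the lower density, upper density and density in dimension $t$. For $P$ in the Grassmannian $\mathbf G(n,m)$, the orthogonal projections onto $P$ and $P^\perp$ are $P_\natural$ and $P_\natural^\perp$. For $k\in\Z$ we set $r_k=2^{-k}$ and let $\DD_k$ be the family of half-open dyadic cubes in $\R^n$ of side $r_k$. If $f:\R^m\to\R^{n-m}$, then $\hat f(x)=(x,f(x))$. For $0<\alpha<1$ the space $W^{1+\alpha,p}$ consists of those $g\in W^{1,p}$ for which
\[
 [Dg]^p=\iint\frac{\|Dg(y)-Dg(z)\|^p}{|y-z|^{m+\alpha p}}\ud y\ud z<\infty .
\]
The letters $c$ and $C$ denote positive finite constants which may change from line to line. Unless stated otherwise they depend only on $n,m,l,p,\alpha$.

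If $\mu$ is finite, we abbreviate $\K_\mu(a)=\K_\mu(a,\infty)$ and denote the corresponding integrand by $H_a(b_1,\dots,b_q)$. Thus $\K_\mu(a)=\int H_a\ud\mu^q$.

\begin{rem}\label{rem:basic}
The following facts will be used without further comment. If $\nu\le\lambda\mu$, then $\K_\nu\le\lambda^q\K_\mu$. If $\mu$ is finite, then $\K_\mu(a)\le\K_\mu(a,1)+\mu(\R^n)^q$, since the quotient defining $\K_\mu$ is at most $1$ for tuples not contained in $\B(a,1)$. If $X$ is a Borel set, then $\mu(X\cap\B(a,r))/\mu(\B(a,r))\to1$ as $r\downarrow0$ for $\mu$ almost all $a\in X$ by \cite[2.9.11]{Fed69}. At such points $\mu$ and $\mu\res X$ have the same densities, and $a\in\Sigma_\mu$ if and only if $a\in\Sigma_{\mu\res X}$. In particular it suffices to prove \ref{thm:main} for finite measures.
\end{rem}

\section{Flatness of arbitrary measures}\label{sec:flat}

In this section and the next, $\mu$ is a finite Radon measure over $\R^n$.

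\begin{defin}
For a Borel set $X$ with $\mu(X)>0$ and a number $\rho>0$ with $\diam X\le\rho$ we set
\[
 \phi(X,\rho)=\min_L\fint_X\Bigl(\frac{\dist(b,L)}{\rho}\Bigr)^p\ud\mu(b),
\]
where $L$ ranges over affine $m$-planes.
\end{defin}

Comparisons between random volumes and best fitting planes appear in \cite{DRVW06,LW12}. The following crude version has the advantage that it needs no well spread points.

\begin{lem}\label{lem:flat}
For $X$ and $\rho$ as above and every $a\in X$,
\begin{equation}\label{eq:flat1}
 \phi(X,\rho)^{m+1}\le C\rho^\sigma\mu(X)^{-q}\K_\mu(a).
\end{equation}
If $q\ge1$ and $0<\delta<1$, then also
\begin{equation}\label{eq:flat2}
 \phi(X,\rho)^{m+1}\le\delta^p+C\rho^\sigma\mu(X)^{-q}\int_{\{\delta\rho\le|b_1-a|\le\rho\}}H_a\ud\mu^q .
\end{equation}
\end{lem}

\begin{proof}
Put $v_i=(b_i-a)/\rho$. For $0\le j\le m$ we have
\[
 |v_1\wedge\dots\wedge v_{j+1}|=|v_1\wedge\dots\wedge v_j|\dist(v_{j+1},\lin\{v_1,\dots,v_j\}),
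\]
and the span lies in an $m$-plane. Averaging successively in $b_{m+1},\dots,b_1$ gives
\[
 \phi(X,\rho)^{m+1}\le\fint_{X^{m+1}}|v_1\wedge\dots\wedge v_{m+1}|^p\ud\mu^{m+1}.
\]
The integrand is at most $C\kappa(a,b_1,\dots,b_{m+1})^p$, hence at most $C\rho^\sigma H_a(b_1,\dots,b_q)$ for $\mu^{m+1}$ almost all tuples. This proves \eqref{eq:flat1}. Where $|b_1-a|<\delta\rho$ the integrand is at most $\delta^p$, which gives \eqref{eq:flat2}.
\end{proof}

\section{Wolff potentials and lower bounds for the mass}\label{sec:wolff}

\begin{rem}\label{rem:cubes}
Assume $q\ge1$ and put $t=m+\alpha p/(2q)$. There is $\Gamma=\Gamma(n)\ge1$ such that, for any $N\ge1$, any $Q\in\DD_k$ and any affine $m$-plane $L$, at most $\Gamma2^{Nm}$ of the cubes of $\DD_{k+N}$ inside $Q$ meet $\{b:\dist(b,L)\le\sqrt n\,r_{k+N}\}$. We fix $N$ so large that
\begin{equation}\label{eq:N}
 \Gamma2^{N(m-t)}\le\tfrac14,\qquad\text{which implies}\qquad 2^{N\alpha p}\ge2^{q+2}\Gamma^q .
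\end{equation}
For $Q\in\DD_k$ set $\omega(Q)=r_k^{-\sigma}\mu(Q)^q$. If $\mu(Q)>0$, set $\phi(Q)=\phi(Q,\sqrt n\,r_k)$ and let $\mathcal C(Q)$ be the family of subcubes just described, for a plane $L$ realizing $\phi(Q)$. By Chebyshev's inequality,
\begin{equation}\label{eq:children}
 \#\mathcal C(Q)\le\Gamma2^{Nm},\qquad
 \mu\bigl(Q\setminus{\textstyle\bigcup}\mathcal C(Q)\bigr)\le2^{Np}\phi(Q)\mu(Q).
\end{equation}
\end{rem}

\begin{lem}\label{lem:wolff}
If $q\ge1$ and $\omega$ is bounded on the family of all dyadic cubes, then
\[
 \int\W_\mu(a,\infty)\ud\mu(a)\le C\int\K_\mu(a)\ud\mu(a).
\]
The constant $C$ does not depend on the bound for $\omega$.
\end{lem}

\begin{proof}
Set $\eta=2^{-Np-1}$, define $\delta$ by $\delta^p=\frac12\eta^{m+1}$, and let
\[
 w_k=\sum_{Q\in\DD_k}\omega(Q)\mu(Q),\qquad
 e_k(a)=\int_{\{\delta\sqrt n\,r_k\le|b_1-a|\le\sqrt n\,r_k\}}H_a\ud\mu^q .
\]
The sequence $w_k$ is bounded, and $\sum_{k\in\Z}e_k(a)\le C\K_\mu(a)$.

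Let $Q\in\DD_k$ have positive measure. If $\phi(Q)>\eta$, then \eqref{eq:flat2} yields $\omega(Q)\le Ce_k(a)$ for all $a\in Q$. If $\phi(Q)\le\eta$, then the cubes of $\mathcal C(Q)$ carry at least half of the mass of $Q$. In this case H\"older's inequality, \eqref{eq:children} and \eqref{eq:N} give
\[
 \sum_{Q'\in\mathcal C(Q)}\omega(Q')\mu(Q')
 \ge r_{k+N}^{-\sigma}\frac{(\mu(Q)/2)^{q+1}}{(\Gamma2^{Nm})^q}
 =\frac{2^{N\alpha p}}{2^{q+1}\Gamma^q}\,\omega(Q)\mu(Q)\ge2\omega(Q)\mu(Q).
\]
Summing over $Q$ we get $w_k\le\frac12w_{k+N}+C\int e_k\ud\mu$. As $w_k$ is bounded, iteration gives
\[
 w_k\le C\sum_{j\ge0}2^{-j}\int e_{k+jN}\ud\mu,\qquad\text{hence}\qquad\sum_{k\in\Z}w_k\le C\int\K_\mu(a)\ud\mu(a).
\]
Finally, $\B(a,r_k)$ lies in the concentric cube $3Q$ if $a\in Q\in\DD_k$, and $3Q$ is a union of $3^n$ cubes of $\DD_k$. Therefore
\[
 \int\W_\mu(a,\infty)\ud\mu(a)\le C\sum_{k\in\Z}r_k^{-\sigma}\sum_{Q\in\DD_k}\mu(3Q)^{q+1}\le C\sum_{k\in\Z}w_k.\qedhere
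\]
\end{proof}

\begin{lem}\label{lem:propagate}
Let $q\ge1$. There is $\Lambda=\Lambda(n,m,l,p,\alpha)$ with the following property. If $0<M<\infty$, $\K_\mu(a)\le M$ for $\mu$ almost all $a$, and $Q_0$ is a dyadic cube with $\omega(Q_0)\ge\Lambda M$, then $\Theta^t_*(\mu,\cdot)>0$ on a subset of $Q_0$ of measure at least $\frac12\mu(Q_0)$.
\end{lem}

\begin{proof}
Let $\mathcal G_0=\{Q_0\}$. Given $\mathcal G_j$, let $\mathcal G_{j+1}$ consist of those $Q'\in\bigcup_{Q\in\mathcal G_j}\mathcal C(Q)$ for which
\[
 \mu(Q')\ge2^{-(j+1)Nt}\mu(Q_0).
\]
Since $\sigma-tq=\alpha p/2$, each $Q\in\mathcal G_j$ satisfies $\omega(Q)\ge2^{jN\alpha p/2}\Lambda M$. So \eqref{eq:flat1} gives $\phi(Q)^{m+1}\le C\Lambda^{-1}2^{-jN\alpha p/2}$.

There are at most $(\Gamma2^{Nm})^{j+1}$ candidates for $\mathcal G_{j+1}$. By \eqref{eq:N}, the rejected ones have total mass at most $4^{-j-1}\mu(Q_0)$. Together with \eqref{eq:children} this shows that
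\[
 \mu\bigl({\textstyle\bigcup}\mathcal G_j\setminus{\textstyle\bigcup}\mathcal G_{j+1}\bigr)
 \le\Bigl(2^{Np}\bigl(C\Lambda^{-1}2^{-jN\alpha p/2}\bigr)^{1/(m+1)}+4^{-j-1}\Bigr)\mu(Q_0).
\]
For large $\Lambda$ the sum over $j\ge0$ is at most $\frac12\mu(Q_0)$. If $a\in\bigcup\mathcal G_j$ for every $j$, then $\mu(\B(a,2^{-jN}\diam Q_0))\ge2^{-jNt}\mu(Q_0)$ for every $j$, and so $\Theta^t_*(\mu,a)>0$.
\end{proof}

\begin{prop}\label{prop:mass}
If $\K_\mu(a)<\infty$ for $\mu$ almost all $a$, then
\[
 \liminf_{r\downarrow0}r^{\alpha p/2-\sigma}\mu(\B(a,r))^q>0\qquad\text{for $\mu$ almost all $a\in\Sigma_\mu$}.
\]
\end{prop}

\begin{proof}
For $q=0$ this is clear. Let $q\ge1$ and suppose the assertion is false. Then for some $M\in(0,\infty)$ the Borel set
\[
 X=\{a\in\Sigma_\mu:\K_\mu(a)\le M,\ \Theta^t_*(\mu,a)=0\}
\]
has positive measure. The measure $\nu=\mu\res X$ satisfies $\K_\nu\le M$ and $\W_\nu(\cdot,1)=\infty$ at $\nu$ almost all points. By \ref{lem:wolff}, the function $\omega$ associated with $\nu$ is unbounded. Hence \ref{lem:propagate} applies to $\nu$, and $\Theta^t_*(\nu,\cdot)>0$ on a set of positive $\nu$ measure. This contradicts the definition of $X$.
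\end{proof}

From now on $\gamma=\alpha/(4m+4)$.

\begin{defin}
A set $F\subseteq\R^n$ is called \emph{flat} if for all $x\in F$ and $0<r\le\diam F$ there is $P(x,r)\in\mathbf G(n,m)$ such that
\[
 |P(x,r)^\perp_\natural(y-x)|\le8r^{1+\gamma}\qquad\text{for }y\in F\cap\B(x,r).
\]
Subsets of flat sets are flat.
\end{defin}

\begin{lem}\label{lem:cover}
If $\K_\mu(a)<\infty$ for $\mu$ almost all $a$, then $\mu$ almost all of $\Sigma_\mu$ is covered by countably many bounded flat Borel sets.
\end{lem}

\begin{proof}
By \ref{prop:mass} it suffices to cover, for each positive integer $M$, the Borel set $X$ of those $a\in\spt\mu$ for which $\K_\mu(a)\le M$ and $\mu(\B(a,r))^q\ge M^{-1}r^{\sigma-\alpha p/2}$ for $0<r\le2$. Constants may depend on $M$.

For $k\ge0$ choose a maximal $r_k$-separated set $Z_k\subseteq X$. For $z\in Z_k$ put $B_{k,z}=\B(z,2r_k)$. By \eqref{eq:flat1} we have $\phi(B_{k,z},4r_k)\le Cr_k^{2\gamma p}$. Let $L_{k,z}$ be an optimal plane and set
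\[
 Y_k=\bigcup_{z\in Z_k}\{b\in B_{k,z}:\dist(b,L_{k,z})>r_k^{1+\gamma}\}.
\]
The balls $B_{k,z}$, $z\in Z_k$, have bounded overlap, so Chebyshev's inequality gives $\mu(Y_k)\le Cr_k^{\gamma p}\mu(\R^n)$. Hence the sets $F_j=X\setminus\bigcup_{k\ge j}Y_k$ cover $\mu$ almost all of $X$.

If $x\in F_j$ and $r_{k+1}<r\le r_k$ with $k\ge j$, then $\B(x,r)\subseteq B_{k,z}$ for some $z\in Z_k$. All points of $F_j\cap\B(x,r)$, including $x$, are within $r_k^{1+\gamma}\le4r^{1+\gamma}$ of $L_{k,z}$. Thus every subset of $F_j$ of diameter at most $r_j$ is flat.
\end{proof}

\section{Lipschitz parametrization of flat sets}\label{sec:param}

Flat sets need not be contained in countably many $\cnt^1$ submanifolds, because the planes $P(x,r)$ can turn freely at scales where the set is close to an $(m-1)$-plane. At such scales, however, the set is cheap to cover. This alternative is the one used by Naber and Valtorta \cite{NV17} and in \cite{ENV16} to prove packing estimates. Here we use it to build a map.

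Call a map $\psi$ \emph{expanding} if $|\psi(x)-\psi(y)|\ge|x-y|$ for all $x,y$ in its domain.

\begin{lem}\label{lem:param}
There exist $\Lambda,\rho_0\in(0,\infty)$, depending only on $n,m,\alpha$, such that every flat set $F$ with $d=\diam F\le\rho_0$ admits an expanding map $\psi:F\to\R^m\cap\B(0,\Lambda d)$.
\end{lem}

\begin{proof}
By Tychonoff's theorem it suffices to treat finite sets $F$, and we use induction on the number of points. For one point there is nothing to prove, so assume $d>0$. We shall choose $\varepsilon\in(0,\frac12)$ first, and then $\Lambda$ and $\rho_0$ depending on $\varepsilon$.

Put $d_k=2^{-k}d$, and let $P=P(x_0,d)$ for some $x_0\in F$. For $x\in F$ let $k(x)$ be the least $k\ge0$ such that $F\cap\B(x,d_k)$ lies within $\varepsilon d_k$ of an affine $(m-1)$-plane. It exists because $F$ is finite. Set $\rho(x)=d_{k(x)}$. We claim that, if $\rho_0$ is small,
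\begin{equation}\label{eq:proj}
 |P_\natural(y-x)|\ge\tfrac12|y-x|\qquad\text{whenever $x,y\in F$ and $|y-x|>\rho(x)$}.
\end{equation}

Fix $x$, and write $P_0=P$ and $P_k=P(x,d_k)$ for $k\ge1$. For all $k\ge0$ and $y\in F\cap\B(x,d_k)$ we have $|(P_k)_\natural^\perp(y-x)|\le16d_k^{1+\gamma}$. Let $1\le k<k(x)$. We can successively choose $y_1,\dots,y_m\in F\cap\B(x,d_k)$ so that each $v_i=(y_i-x)/d_k$ is at distance more than $\varepsilon$ from the span of its predecessors. Then $|v_1\wedge\dots\wedge v_m|\ge\varepsilon^m$. By Cramer's rule, unit vectors of $\lin\{v_1,\dots,v_m\}$ have coefficients bounded by $\varepsilon^{-m}$ in this basis. Each $v_i$ is within $Cd_k^\gamma$ of both $P_k$ and $P_{k-1}$. As the span and the two planes all have dimension $m$, we obtain (cf.\ \cite[\S7]{Kol17})
\[
 \|(P_k)_\natural-(P_{k-1})_\natural\|\le C\varepsilon^{-m}d_k^\gamma .
\]
For small $\rho_0$ it follows that $\|(P_k)_\natural-P_\natural\|\le\frac14$ for $0\le k<k(x)$. Given $y$ as in \eqref{eq:proj}, choose $k$ with $d_{k+1}<|y-x|\le d_k$. Then $k<k(x)$, so
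\[
 |P_\natural^\perp(y-x)|\le(\tfrac14+32\rho_0^\gamma)|y-x|\le\tfrac12|y-x|,
\]
and \eqref{eq:proj} follows.

Next we partition $F$. Given $F_1,\dots,F_{i-1}$, choose among the remaining points one, $x_i$, with the largest value $\rho_i=\rho(x_i)$, and let $F_i$ be the set of remaining points in $\B(x_i,\rho_i)$. Then
\begin{equation}\label{eq:sep}
 |x_i-x_j|>\rho_i\ge\rho_j\qquad\text{for }i<j .
\end{equation}
By the definition of $\rho_i$, the set $F_i$ splits into at most $C\varepsilon^{1-m}$ sets of diameter at most $\varepsilon\rho_i<d$. These are proper subsets of $F$, so each has an expanding map into $\B(0,\Lambda\varepsilon\rho_i)$. Translate these maps by distinct points of the lattice $(2\Lambda\varepsilon+2)\rho_i\Z^m$, taken as close to the origin as possible. Different images are then at distance at least $2\rho_i\ge\diam F_i$. So we get an expanding map $\psi_i:F_i\to\R^m$ with
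\[
 |\psi_i|\le C\varepsilon^{(1-m)/m}(2\Lambda\varepsilon+2)\rho_i\le C_1(\Lambda\varepsilon^{1/m}+\varepsilon^{-1})\rho_i,
 \qquad C_1=C_1(n,m).
\]
Choose $\varepsilon$ with $C_1\varepsilon^{1/m}\le\frac1{32}$ and put $\Lambda=\max\{24,32C_1/\varepsilon\}$. Then $|\psi_i|\le\Lambda\rho_i/16$.

Identify $P$ with $\R^m$ and define
\[
 \psi(x)=\tfrac12\Lambda P_\natural(x_i-x_1)+\psi_i(x)\qquad\text{for }x\in F_i .
\]
Then $|\psi|\le\Lambda d$, and $\psi$ is expanding on each $F_i$. If $x\in F_i$, $y\in F_j$ and $i<j$, then \eqref{eq:proj} and \eqref{eq:sep} give
\[
 |\psi(x)-\psi(y)|\ge(\tfrac14\Lambda-\tfrac18\Lambda)|x_i-x_j|\ge3|x_i-x_j|\ge|x-y|.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:rect}
Let $\mu$ be a finite Radon measure with $\K_\mu(a)<\infty$ for $\mu$ almost all $a$. Then $\Sigma_\mu$ is countably $(\mu,m)$ rectifiable, and for $\mu$ almost all $a\in\Sigma_\mu$
\[
 \Theta^m_*(\mu,a)>0\qquad\text{and}\qquad\Theta^{*m}(\mu,a)\le C\,\Theta^m_*(\mu,a).
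\]
\end{prop}

\begin{proof}
By \ref{lem:cover} it suffices to consider a flat Borel set $F$ of diameter at most $\rho_0$. The inverse of the map given by \ref{lem:param} is a Lipschitz map from a subset of $\R^m$ onto $F$.

For $0<\lambda<\infty$ let $X=\{x\in F:\Theta^m_*(\mu,x)<\lambda\}$, and fix a ball $\B(a,r)$. By the Vitali covering theorem for Radon measures \cite[2.8]{Mat95}, $\mu$ almost all of $X\cap\B(a,r)$ is covered by disjoint balls $\B(x_i,s_i)$ with
\[
 x_i\in X\cap\B(a,r),\qquad s_i\le r,\qquad\mu(\B(x_i,s_i))\le\lambda\boldsymbol\alpha(m)s_i^m .
\]
Let $\psi$ be the map given by \ref{lem:param} for $F\cap\B(a,r)$. The balls $\B(\psi(x_i),s_i)$ in $\R^m$ are disjoint and lie in $\B(0,(2\Lambda+1)r)$. Hence
\[
 \mu(X\cap\B(a,r))\le(2\Lambda+1)^m\lambda\,\boldsymbol\alpha(m)r^m .
\]
Letting $\lambda\downarrow0$ shows that the lower density is positive $\mu$ almost everywhere in $F$. The same inequality and \ref{rem:basic} give $\Theta^{*m}(\mu,a)\le(2\Lambda+1)^m\lambda$ for $\mu$ almost all $a\in X$. Now let $\lambda$ run through the positive rationals.
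\end{proof}

\section{A Lusin-type theorem for graphs}\label{sec:lusin}

In this section all functions map $\R^m$ into $\R^{n-m}$. Recall that $u=p$ if $l=m+2$ and $u=\infty$ otherwise.

\begin{defin}
For a measurable set $X\subseteq\R^m$ let $\|f\|_{k,X}=(r_k^{-m}\int_X|f|^u\ud\LM^m)^{1/u}$, which is the essential supremum over $X$ if $u=\infty$. For continuous $f$, compact $E\subseteq\R^m$ and $k\ge0$ set
\[
 \beta_k(f,E,x)=r_k^{-1-\alpha}\inf\bigl\{\|f-A\|_{k,E\cap\B(x,r_k)}:A\text{ affine}\bigr\}.
\]
This number does not increase when $E$ is made smaller.
\end{defin}

\begin{rem}\label{rem:remez}
If $X\subseteq\B(z,r)\subseteq\R^m$ is measurable, $\LM^m(X)\ge c_0r^m$ with $c_0>0$, and $A$ is affine, then
\[
 \sup_{\B(z,9r)}|A|+r\|DA\|\le C(n,m,c_0)\,r^{-m}\int_X|A|\ud\LM^m .
\]
Indeed, for a nonzero real valued affine $A$, the part of $\B(z,r)$ where $|A|\le\varepsilon\sup_{\B(z,r)}|A|$ has measure at most $C\varepsilon r^m$.
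\end{rem}

The next lemma averages over well spread simplices, as in \cite{Kol17,GG20,Dab17}.

\begin{lem}\label{lem:beta}
Let $f$ be Lipschitz, let $E\subseteq\R^m$ be compact, and put $\nu=\hat f_\#(\LM^m\res E)$. If $x$ is a density point of $E$ and $\K_\nu(\hat f(x))<\infty$, then the sequence $\beta_k(f,E,x)$ is bounded. If $l\ge2$, it is $p$-summable.
\end{lem}

\begin{proof}
Constants may depend on the Lipschitz constant of $f$. Put $a=\hat f(x)$ and $\beta_k=\beta_k(f,E,x)$. Each $\beta_k$ is finite, so we consider only $k$ so large that $E$ fills half of $\B(x,r_k)$. Singular matrices form a null set. Hence there is $\delta=\delta(m)>0$ such that
\[
 X_k=\bigl\{y\in(E\cap\B(x,r_k))^m:|(y_1-x)\wedge\dots\wedge(y_m-x)|\ge\delta r_k^m\bigr\}
\]
has Lebesgue measure at least $cr_k^{m^2}$. On $X_k$ we have $\delta r_k\le|\hat f(y_1)-a|\le Cr_k$.

For $y\in X_k$ let $A_y$ be the affine map which agrees with $f$ at $x,y_1,\dots,y_m$. Let $z\in E\cap\B(x,r_k)$ and $T=(a,\hat f(y_1),\dots,\hat f(y_m),\hat f(z))$. Modulo the span of the vectors $\hat f(y_i)-a$, the vector $\hat f(z)-a$ equals $(0,f(z)-A_y(z))$. Thus $(m+1)!\,\HM^{m+1}(\triangle T)\ge\delta r_k^m|f(z)-A_y(z)|$, and
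\[
 \frac{\kappa(T)^p}{(\diam T)^\sigma}\ge c\,r_k^{-mq}\Bigl(\frac{|f(z)-A_y(z)|}{r_k^{1+\alpha}}\Bigr)^p .
\]
If $l=m+2$, we integrate this over $z$ and over $y\in X_k$. If $l\le m+1$, Fubini's theorem shows that $H_a(\hat f(y_1),\dots,\hat f(y_q))\ge cr_k^{-mq}\beta_k^p$ for almost all $y\in X_k$. We then integrate over $X_k$, where the variables $y_{q+1},\dots,y_m$ contribute a factor of at most $Cr_k^{m(m-q)}$. The outcome is $\beta_k^p\le C\K_\nu(a)$ for $l=1$, and
\[
 \beta_k^p\le C\int_{\{\delta r_k\le|b_1-a|\le Cr_k\}}H_a\ud\nu^q\qquad\text{for }l\ge2 .
\]
These domains of integration have bounded overlap.
\end{proof}

\begin{rem}\label{rem:atoms}
Let $\alpha<1$, $s\in\{p,\infty\}$, and let $h_k$, $k\ge0$, be functions of class $\cnt^2$ with $\|D^ih_k\|_{L^s}\le r_k^{1+\alpha-i}t_k$ for $i=0,1,2$, where $(t_k)\in\ell^s$. Then $g=\sum_kh_k$ belongs to $W^{1+\alpha,p}$ if $s=p$, and to $\cnt^{1,\alpha}$ if $s=\infty$. Indeed, for $j\in\Z$ and $r_{j+1}<|v|\le r_j$,
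\[
 |v|^{-\alpha}\|Dg(\cdot+v)-Dg\|_{L^s}\le C\sum_k\min\bigl\{2^{-(k-j)\alpha},2^{-(j-k)(1-\alpha)}\bigr\}t_k,
\]
and the right-hand side is in $\ell^s(\Z)$ by Young's inequality.
\end{rem}

We now glue the best affine approximations. The construction is of Whitney type; compare \cite{CZ61}, and \cite{Shv06} for Besov spaces on regular sets.

\begin{prop}\label{prop:lusin}
Let $f$ be Lipschitz and let $E\subseteq\R^m$ be compact. Suppose that for $\LM^m$ almost all $x\in E$ the sequence $\beta_k(f,E,x)$ is bounded and, if $l\ge2$, $p$-summable. Then $\LM^m$ almost all of $E$ is covered by countably many compact sets $K$, for each of which there is $g\in\cnt^{1,\alpha}(\R^m,\R^{n-m})$ such that
\begin{enumerate}
\item\label{l:a} $g=f$ on $K$;
\item\label{l:b} $g\in W^{1+\alpha,p}$ if $l\ge2$ and $\alpha<1$;
\item\label{l:c} $\int_K\NN(g,x)\ud x<\infty$ if $l\ge2$.
\end{enumerate}
\end{prop}

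\begin{proof}
Exhausting $E$ by compact subsets, we may assume that $\sup_k\beta_k(f,E,\cdot)$ is bounded on $E$, and also $\sum_k\beta_k(f,E,\cdot)^p$ if $l\ge2$. Almost all of $E$ is covered by the compact sets
\[
 K=\{x\in E:\LM^m(E\cap\B(x,r))\ge c_0r^m\text{ for }0<r\le1\},\qquad c_0=1,\tfrac12,\tfrac13,\dots
\]
Fix a nonempty one. Constants may depend on $f$, $E$ and $c_0$.

\emph{Step 1: local approximations.} For $k\ge0$ let $Z_k\subseteq K$ be a maximal $r_k$-separated set. For $z\in Z_k$ let $A_{k,z}$ be an affine map minimizing $\|f-A\|_{k,E\cap\B(z,9r_k)}$, and denote the minimum by $r_k^{1+\alpha}\beta_{k,z}$. If $k\ge4$, then $\beta_{k,z}\le C\beta_{k-4}(f,E,x)$ for every $x\in E\cap\B(z,r_k)$. Hence the numbers $\beta_{k,z}$ are bounded. If $l\ge2$, averaging over $x$ shows that $\sum_{k,z}r_k^m\beta_{k,z}^p<\infty$. Define
\[
 \tau_k(y)=\sum\bigl\{\beta_{j,z}:j\in\{k-1,k\},\ j\ge0,\ z\in Z_j,\ |y-z|\le5r_j\bigr\}.
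\]
The number of terms is bounded, so
\begin{equation}\label{eq:tau}
 \sup_k\|\tau_k\|_{L^\infty}<\infty,\qquad\text{and}\qquad\sum_k\|\tau_k\|_{L^p}^p<\infty\quad\text{if }l\ge2 .
\end{equation}
If $z\in Z_k$, $w\in Z_j$, $j\in\{k-1,k\}$ and $|z-w|\le8r_j$, then $\B(z,r_k)\subseteq\B(w,9r_j)$, and \ref{rem:remez} gives
\begin{equation}\label{eq:compare}
 |D^i(A_{k,z}-A_{j,w})|\le Cr_k^{1+\alpha-i}(\beta_{k,z}+\beta_{j,w})\qquad\text{on }\B(z,9r_k),\quad i=0,1 .
\end{equation}

\emph{Step 2: gluing.} Let $U_k=\{y:\dist(y,K)\le2r_k\}$. Choose smooth functions $\zeta_{k,z}\ge0$, $z\in Z_k$, supported in $\B(z,4r_k)$, such that $|D^i\zeta_{k,z}|\le Cr_k^{-i}$ for $i\le2$, and $\sum_z\zeta_{k,z}\le1$ with equality near $U_k$. Set
\[
 g_0=\sum_z\zeta_{0,z}A_{0,z},\qquad h_k=\sum_z\zeta_{k,z}(A_{k,z}-g_{k-1}),\qquad g_k=g_{k-1}+h_k\quad(k\ge1).
\]
Near $U_k$ we have $g_k=\sum_z\zeta_{k,z}A_{k,z}$. Since $\spt\zeta_{k,z}\subseteq U_{k-1}$, it follows that
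\[
 h_k=\sum_{z,w}\zeta_{k,z}\zeta_{k-1,w}(A_{k,z}-A_{k-1,w}).
\]
From \eqref{eq:compare} we obtain
\begin{align}
 |D^ih_k|&\le Cr_k^{1+\alpha-i}\tau_k&&\text{for }i=0,1,2,\label{eq:hk}\\
 |D^2g_k(y)|&\le Cr_k^{\alpha-1}\tau_k(x)&&\text{for }y\in U_k,\ |x-y|\le r_k.\label{eq:gk}
\end{align}
For \eqref{eq:gk} one first subtracts from $g_k$ a map $A_{k,w}$ with $y\in\spt\zeta_{k,w}$.

By \eqref{eq:tau} and \eqref{eq:hk}, $g_k$ converges in $\cnt^1$ to a function $g$, and $\|Dg-Dg_k\|\le Cr_k^\alpha$. If $x\in K$ and $\zeta_{k,z}(x)\ne0$, then \ref{rem:remez} applied to $A_{k,z}-f(x)$ gives $|A_{k,z}(x)-f(x)|\le Cr_k$. This proves \ref{l:a}. Assertion \ref{l:b} follows from \eqref{eq:tau}, \eqref{eq:hk} and \ref{rem:atoms}.

We check that $g\in\cnt^{1,\alpha}$, including the case $\alpha=1$. If $y\in U_j\setminus U_{j+1}$ with $j<k$, then $g_k=g_j+h_{j+1}$ near $y$. If $y\notin U_0$, then $g_k=g_0$ near $y$. So \eqref{eq:hk} and \eqref{eq:gk} give $|D^2g_k|\le Cr_k^{\alpha-1}$ on all of $\R^m$. Consequently $\|Dg(y)-Dg(y')\|\le Cr_k^\alpha$ whenever $|y-y'|\le r_k$.

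\emph{Step 3: proof of \ref{l:c}.} Let $x\in K$ and $y\in\B(x,r_k)$. Write $g=g_k+\sum_{j>k}h_j$ and use \eqref{eq:gk} and \eqref{eq:hk} to get
\[
 |\Delta_g(x,y)|\le Cr_k^{1+\alpha}\sum_{j\ge k}2^{-(j-k)\alpha}\tau_j(x)+|g(y)-g_k(y)| .
\]
By \eqref{eq:tau} and Young's inequality, it is therefore enough to show that
\begin{equation}\label{eq:tail}
 \Bigl(\int_K\|g-g_k\|_{k,\B(x,r_k)}^p\ud x\Bigr)^{1/p}\le Cr_k^{1+\alpha}\sum_{j\ge k}2^{-(j-k)\alpha}\|\tau_j\|_{L^p}.
\end{equation}
If $u=p$, the left-hand side is at most $C\|g-g_k\|_{L^p}$ by Fubini's theorem, and \eqref{eq:hk} applies.

Let $u=\infty$. Choose $w\in Z_k$ with $|w-x|\le r_k$ and put $A=A_{k,w}$. We claim that
\[
 |A_{j,z}(y)-A(y)|\le Cr_k^{1+\alpha}\tau_k(x)\qquad\text{if $j\ge k$, $y\in\B(x,r_k)$ and $\zeta_{j,z}(y)\ne0$}.
\]
For $j=k$ this is \eqref{eq:compare}. For $j>k$ we have $\B(z,9r_j)\subseteq\B(w,9r_k)$. By the minimality of $A_{j,z}$, both $|f-A|$ and $|f-A_{j,z}|$ are at most $r_k^{1+\alpha}\beta_{k,w}$ almost everywhere in $E\cap\B(z,9r_j)$, and the claim follows from \ref{rem:remez}. By induction on $j\ge k$, each $g_j(y)$ is a convex combination of values $A_{i,z}(y)$ with $i\ge k$ and $\zeta_{i,z}(y)\neq0$. Thus $|g-g_k|\le Cr_k^{1+\alpha}\tau_k(x)$ on $\B(x,r_k)$, which gives \eqref{eq:tail}.
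\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of \ref{thm:main}]
We may assume that $\mu$ is finite. The rectifiability of $\Sigma_\mu$ was proved in \ref{prop:rect}. If $a\notin\Sigma_\mu$, then $q\ge1$ and $\mu(\B(a,r))^q\le Cr^\sigma\W_\mu(a,1)$ for $r\le\frac12$. Since $\sigma>mq$, we get $\Theta^m(\mu,a)=0$. The rest of \ref{m:a} now follows from \cite[2.10.19(1)]{Fed69}.

By \ref{prop:rect}, the lower density is positive and the upper density is finite $\mu$ almost everywhere in $R$. Hence $\mu\res R\ll\HM^m$, again by \cite[2.10.19(1)]{Fed69}. By \cite[3.2.29]{Fed69}, countably many $m$ dimensional $\cnt^1$ submanifolds then cover $\mu$ almost all of $R$. Differentiating $\mu$ on these submanifolds shows that $\Theta^m(\mu,a)$ exists for $\mu$ almost all $a\in R$. On $\Sigma_\mu\setminus R$ the density is infinite by definition, so \ref{m:b} holds.

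By the Radon--Nikodym theorem and the area formula, $\mu$ almost all of $R$ is covered by countably many subsets of $R$ which, in suitable coordinates, have the form $\hat f(E)$. Here $f$ is Lipschitz, $E$ is compact, and $\hat f_\#(\LM^m\res E)\le\lambda\mu$ for some $\lambda<\infty$. We apply \ref{lem:beta} and \ref{prop:lusin} to each of them. Images of Lebesgue null subsets of $E$ are $\mu$ null. We conclude that \emph{$\mu$ almost all of $R$ is covered by countably many patches, whose defining functions also lie in $W^{1+\alpha,p}$ if $l\ge2$ and $\alpha<1$}. This contains \ref{m:c}.
\end{proof}

\begin{proof}[Proof of \ref{thm:energy}]
The first inequality is \eqref{eq:trivial} with $r=\infty$. For the second, assume that the right-hand side is finite. By \ref{thm:main}\ref{m:a} we have $\mu(\Sigma_\mu)=0$. So the sets $X_j=\{a:\W_\mu(a,\infty)\le j\}$ increase to a set of full measure. For $a\in X_j$ we have $\mu(\B(a,r))^q\le Cjr^\sigma$ for all $r>0$. Hence \ref{lem:wolff} applies to $\mu\res X_j$, and we let $j\to\infty$.
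\end{proof}

The converse implications rest on two lemmas.

\begin{lem}\label{lem:converse}
Let $g\in\cnt^1(\R^m,\R^{n-m})$, let $K\subseteq\R^m$ be compact, $\nu=\hat g_\#(\LM^m\res K)$, and $x\in K$. Assume $g\in\cnt^{1,\alpha}$ if $l=1$, and $\NN(g,x)<\infty$ if $l\ge2$. Then $\K_\nu(\hat g(x),1)<\infty$.
\end{lem}

\begin{proof}
Constants may depend on $g$ and $x$. Let $T=(\hat g(x),\hat g(y_1),\dots,\hat g(y_{m+1}))$, where $r_{k+1}<\max_i|y_i-x|\le r_k$ and $k\ge0$. Each vector $\hat g(y_i)-\hat g(x)$ is the sum of $(0,\Delta_g(x,y_i))$ and a vector in the $m$-plane $\operatorname{im}D\hat g(x)$, both of length at most $Cr_k$. Expanding the wedge product gives $\HM^{m+1}(\triangle T)\le Cr_k^m\sum_i|\Delta_g(x,y_i)|$. Hence
\[
 \frac{\kappa(T)^p}{(\diam T)^\sigma}\le Cr_k^{-mq}\sum_{i=1}^{m+1}\Bigl(\frac{|\Delta_g(x,y_i)|}{r_k^{1+\alpha}}\Bigr)^p .
\]
For $l=1$ this is bounded. Let $\NN_k$ be the $k$-th term of $\NN(g,x)$. For $l=m+2$ the integral of the right-hand side over $\B(x,r_k)^{m+1}$ is at most $C\NN_k$. For $2\le l\le m+1$ the essential supremum in the definition of $\K_\nu$ is at most
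\[
 C\sum\bigl\{r_k^{-mq}\NN_k:k\ge0,\ y_1,\dots,y_q\in\B(x,r_k)\bigr\},
\]
and the integral of this with respect to $y_1,\dots,y_q$ is $C\NN(g,x)$.
\end{proof}

The next lemma is a variant of Dorronsoro's estimates \cite{Dor85}.

\begin{lem}\label{lem:sobolev}
If $\alpha<1$, \eqref{eq:range} holds, and $g\in\cnt^1\cap W^{1+\alpha,p}$, then $\int\NN(g,x)\ud x\le C[Dg]^p$.
\end{lem}

\begin{proof}
We have $\Delta_g(x,x+v)=\int_0^1(Dg(x+sv)-Dg(x))v\ud s$. Jensen's inequality and a change of variables give
\[
 \iint\frac{|\Delta_g(x,x+v)|^p}{|v|^{m+(1+\alpha)p}}\ud v\ud x\le[Dg]^p\int_0^1s^{\alpha p}\ud s .
\]
Summing a geometric series in $k$ settles the case $u=p$.

If $u=\infty$, choose $\alpha'\in(0,\alpha)$ with $(1+\alpha')p>m$. On a ball, $W^{1+\alpha',p}$ embeds into $L^\infty$; see \cite[2.7.1, 3.3.1]{Tri83}. Rescaled to $B=\B(x,r_k)$, this gives
\begin{multline*}
 \sup_B|\Delta_g(x,\cdot)|^p\le C\fint_B|\Delta_g(x,y)|^p\ud y+Cr_k^p\fint_B\|Dg(y)-Dg(x)\|^p\ud y\\
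 +Cr_k^{(1+\alpha')p-m}\int_B\int_B\frac{\|Dg(y)-Dg(z)\|^p}{|y-z|^{m+\alpha'p}}\ud y\ud z .
\end{multline*}
Multiply by $r_k^{-(1+\alpha)p}$, integrate in $x$, and sum over $k$. The first term has just been treated, and the second gives at most $C[Dg]^p$ directly. So does the third, because the sum of $r_k^{(\alpha'-\alpha)p}$ over all $k$ with $2r_k\ge|y-z|$ is at most $C|y-z|^{(\alpha'-\alpha)p}$.
\end{proof}

\begin{proof}[Proof of the equivalences in \ref{thm:char}]
Assume \ref{c:1}, and apply the conclusion of the proof of \ref{thm:main} to each of the measures $\mu\res X$. In view of \ref{rem:basic} this gives \ref{c:2}, and also \ref{c:3} whenever $l\ge2$ and $\alpha<1$.

Conversely, assume \ref{c:2}, or assume \ref{c:3} with $\alpha<1$ and \eqref{eq:range}. The set $\R^n\setminus\Sigma_\mu$ is admissible in \ref{c:1} by \eqref{eq:trivial}. Using \ref{lem:sobolev} in the second case, we cover $\mu$ almost all of $\Sigma_\mu$ by countably many sets $\hat g(K)$, in suitable coordinates, such that \ref{lem:converse} applies at $\LM^m$ almost every $x\in K$. Let $\nu=\hat g_\#(\LM^m\res K)$. The measure $\hat g_\#\LM^m$ has positive lower $m$-density on the graph of $g$, while $\mu$ has finite lower $m$-density $\mu$ almost everywhere. Therefore $\mu\res\hat g(K)\ll\nu$ by \cite[2.12]{Mat95}. So $\mu$ almost all of $\hat g(K)$ is covered by countably many Borel sets $X$ with $\mu\res X\le\lambda\nu$ for some $\lambda<\infty$. These sets are admissible by \ref{lem:converse}.
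\end{proof}

\begin{rem}
If $l=m+2$, condition \ref{c:1} is equivalent to the existence of a Borel function $w:\R^n\to(0,1]$ such that $\nu=w\mu$ has finite total curvature $\int\K_\nu(a,\infty)\ud\nu(a)$. Given $w$, use the sets $\{w>1/j\}$. Given \ref{c:1}, cover $\mu$ almost all of $\R^n$ by disjoint compact sets $K_j$ such that each $\mu\res K_j$ has finite total curvature. These sets have positive mutual distances, so the total curvature $I_j$ of $\mu\res(K_1\cup\dots\cup K_j)$ is finite. Put $w=2^{-j}(1+I_j)^{-1}$ on $K_j$, and group the tuples according to the largest $j$ for which they meet $K_j$.
\end{rem}

\section{Sharpness}\label{sec:sharp}

\begin{rem}
Every Radon measure satisfies $\Theta^n_*(\mu,a)>0$ for $\mu$ almost all $a$, by \cite[2.12]{Mat95}. If $\alpha p\ge(n-m)q$, that is $\sigma\ge nq$, it follows that $\mu(\R^n\setminus\Sigma_\mu)=0$. If $\alpha p<(n-m)q$, then $\LM^n$ has finite Wolff potential, and hence finite curvature, everywhere. So finite curvature alone implies rectifiability exactly when $\alpha p\ge(n-m)(l-1)$.
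\end{rem}

\begin{ex}\label{ex:infinite}
\emph{There is a probability measure $\mu$ such that $\K_\mu$ is bounded on $\spt\mu$ for all $l,p,\alpha$, the density $\Theta^m(\mu,\cdot)$ is infinite on $\spt\mu$, and $\mu$ vanishes on every $m$ dimensional $\cnt^1$ submanifold.}

Let $\rho_i=4^{-i!}$ for $i\ge1$, and let $v_1,v_2,\dots$ run periodically through a basis of unit vectors of $\R^n$. Let $\mu$ be the distribution of $\sum_i\xi_i\rho_iv_i$, where the digits $\xi_i\in\{0,1\}$ are fair and independent. Note that $\sum_{j>i}\rho_j\le2\rho_{i+1}\le\rho_i/2$.

Consider a tuple $T$ in $\spt\mu$ whose digits first disagree at place $i$. It has diameter comparable to $\rho_i$ and lies within $2\rho_{i+1}$ of a line. So $\kappa(T)^p/(\diam T)^\sigma\le C\rho_{i+1}^p\rho_i^{-p-\sigma}$, which is bounded in $i$. For $a\in\spt\mu$ and $2\rho_{i+1}\le r\le2\rho_i$ we have $\mu(\B(a,r))\ge2^{-i}$, so the density is infinite.

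Suppose a $\cnt^1$ submanifold $M$ has positive measure. By martingale convergence there is $a\in M\cap\spt\mu$ such that, for all large $i$, $M$ contains more than half of the mass of the points sharing their first $i-1$ digits with $a$. Then $M$ contains points $a_i$ whose digits first differ from those of $a$ at place $i$. Since $(a_i-a)/\rho_i$ is within $o(1)$ of $\pm v_i$, the tangent space of $M$ at $a$ contains a basis of $\R^n$. Thus $\dim M=n$.
\end{ex}

\begin{ex}\label{ex:planes}
\emph{Passing to subsets is necessary in \ref{thm:char}.} Let $B$ be the open unit disc in $\R^m\times\{0\}$, let $v$ be a unit normal to it, and let
\[
 \mu=\HM^m\res B+\sum_{k\ge1}k^{-2}\HM^m\res(B+r_kv).
\]
This measure has positive and finite density almost everywhere and is carried by countably many planes. For $a\in B$ and large $k$, consider tuples with $b_1,\dots,b_m\in B\cap\B(a,r_k)$, $|(b_1-a)\wedge\dots\wedge(b_m-a)|\ge cr_k^m$, and $b_{m+1}\in(B+r_kv)\cap\B(a,2r_k)$. They show that $\K_\mu(a,1)\ge ck^{-2}r_k^{-\alpha p}$. Hence $\K_\mu(a,1)=\infty$ on $B$.
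\end{ex}

In the remaining examples $g$ is of class $\cnt^1$, $\mu=\hat g_\#(\LM^m\res[0,1]^m)$, and $v\in\R^{n-m}$ is a unit vector. The densities of $\mu$ are positive and finite on $\spt\mu$, so $\spt\mu\subseteq\Sigma_\mu$. If $l\ge2$ and $\mu$ has countably finite curvature, then by \ref{lem:beta} there is a compact set $E\subseteq[0,1)^m$ with
\begin{equation}\label{eq:necessary}
 \LM^m(E)>0\qquad\text{and}\qquad\sum_k\int_E\beta_k(g,E,x)^p\ud x<\infty .
\end{equation}

\begin{ex}\label{ex:holder}
\emph{For $\alpha<1$ there is a $\cnt^{1,\alpha}$ graph which is not rectifiable of class $W^{1+\alpha,p}$. In particular, for $l=1$ condition \ref{c:1} of \ref{thm:char} does not imply \ref{c:3}.}

Let $k_i=2^i$, $\rho_i=r_{k_i}$ and $g(x)=\sum_{i\ge1}\rho_i^{1+\alpha}\cos(x_1/\rho_i)v$. Then $g\in\cnt^{1,\alpha}$ by \ref{rem:atoms}, so $\mu$ has finite curvature for $l=1$ by \ref{lem:converse}. Taylor's formula for the terms before the $i$-th, and the trivial bound for the terms after it, give
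\[
 \rho_i^{-1-\alpha}g(x+\rho_iy)=\cos(x_1/\rho_i+y_1)v+A_i(y)+o(1)\qquad\text{uniformly for }|y|\le1,
\]
with $A_i$ affine. Let $x$ be a density point of a compact set $E$. If $\beta_{k_i}(g,E,x)\to0$, then \ref{rem:remez} and compactness would make some function $y\mapsto\cos(\theta+y_1)$ affine on the unit ball, which is absurd. So \eqref{eq:necessary} fails for every $l\ge2$. By \ref{thm:char} with $l=m+2$, the graph is not rectifiable of class $W^{1+\alpha,p}$.

The same argument applied to $g(x)=|x|^2v$ shows that for $\alpha=1$ and $l\ge2$ a paraboloid does not have countably finite curvature.
\end{ex}

\begin{ex}\label{ex:bumps}
\emph{If $\alpha<1$, $2\le l\le m+1$ and $(1+\alpha)p\le m$, there is $g\in\cnt^{1,\alpha}\cap W^{1+\alpha,p}$ for which $\mu$ does not have countably finite curvature.} Together with \ref{ex:holder}, this completes the proof of \ref{thm:char}.

For $i\ge2$ choose integers $j_i\ge2$ such that $\delta_i=2^{-mj_i}$ is comparable to $1/(i\log i)$. Then
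\[
 j_i\to\infty,\qquad\sum_i\delta_i=\infty,\qquad\sum_i\delta_i/j_i<\infty .
\]
Let $\chi:\R^m\to[0,1]$ be smooth, equal to $1$ on $[0,1]^m$, and supported in $(-1,2)^m$. For negative integer powers $\rho_i$ of $2$, still to be chosen, put
\begin{gather*}
 \lambda_i=2^{j_i}\rho_i,\qquad\eta_i=j_i^{-1/p}\rho_i^{1+\alpha},\qquad Z_i=\lambda_i\Z^m\cap[0,1)^m,\\
 Y_i=\bigcup_{z\in Z_i}\bigl(z+[0,\rho_i)^m\bigr),\qquad
 h_i(x)=\eta_i\sum_{z\in Z_i}\chi\bigl((x-z)/\rho_i\bigr)v .
\end{gather*}
Since $\alpha<1$, we can let $\rho_i$ decrease so fast that $\lambda_2\le1$, $\lambda_{i+1}\le\rho_i$, and
\begin{equation}\label{eq:lacunary}
 \lambda_i^2\sum_{s<i}\|D^2h_s\|_{L^\infty}+\sum_{s>i}\eta_s=o(\eta_i).
\end{equation}
For $s=0,1,2$ we have $\|D^sh_i\|_{L^p}\le C\rho_i^{1+\alpha-s}(\delta_i/j_i)^{1/p}$ and $\|D^sh_i\|_{L^\infty}\le C\rho_i^{1+\alpha-s}$. So $g=\sum_ih_i$ belongs to $\cnt^{1,\alpha}\cap W^{1+\alpha,p}$ by \ref{rem:atoms}.

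Suppose that \eqref{eq:necessary} holds for some $E$; here $u=\infty$. Choose a compact $K\subseteq E$ with $\theta=\LM^m(K)>0$ such that $E$ fills at least half of every sufficiently small ball centered in $K$. The functions $\mathbf 1_{Y_i}-\delta_i$ are dyadic martingale differences on $[0,1)^m$. Hence they are orthogonal, and their squared $L^2$ norms are at most $\delta_i$. Bessel's inequality gives
\[
 \sum_i\delta_i^{-1}\bigl(\LM^m(K\cap Y_i)-\delta_i\theta\bigr)^2\le\theta .
\]
Therefore the set $I=\{i:\LM^m(K\cap Y_i)\ge\delta_i\theta/2\}$ satisfies $\sum_{i\notin I}\delta_i<\infty$, and so $\sum_{i\in I}\delta_i=\infty$.

Let $i\in I$ be large. The set $K$ meets at least $\frac12\theta\delta_i\rho_i^{-m}$ of the cubes forming $Y_i$. Pick a point $y\in K$ in each of them. Let $k$ satisfy $C_1\rho_i\le r_k\le\lambda_i/4$, where $C_1=C_1(m)$ is large. The balls $B_y=\B(y,r_k/2)$ are disjoint, and each meets the support of only one bump of $h_i$. Thus $h_i$ vanishes on a subset of $E\cap B_y$ of measure at least $\frac14\LM^m(B_y)$. On the other hand $|h_i(y)|=\eta_i$, and $y\in\spt(\LM^m\res E)$. By \eqref{eq:lacunary}, $g-h_i$ is within $o(\eta_i)$ of an affine map on $B_y$. Now \ref{rem:remez} shows that
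\[
 \esssup_{E\cap B_y}|g-A|\ge c\eta_i\qquad\text{for every affine }A .
\]
Hence $\beta_k(g,E,x)\ge c\eta_ir_k^{-1-\alpha}$ for $x\in E\cap B_y$. Summing over the points $y$ and using $(1+\alpha)p\le m$, we obtain
\[
 \int_E\beta_k(g,E,x)^p\ud x\ge c\,\theta\,\frac{\delta_i}{j_i}\Bigl(\frac{r_k}{\rho_i}\Bigr)^{m-(1+\alpha)p}\ge c\,\theta\,\frac{\delta_i}{j_i}.
\]
For large $i$ there are at least $j_i/2$ admissible values of $k$, and different $i$ use different $k$. So the series in \eqref{eq:necessary} dominates a tail of $c\,\theta\sum_{i\in I}\delta_i=\infty$, a contradiction.
\end{ex}

\end{document}
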